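\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Mmin}{M_{\min}}

\begin{document}

\title{The Price of Anarchy of Multi-Commodity Nash Flows over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nash flows over time describe selfish traffic in networks with first-in-first-out queues. Their inefficiency has been studied almost exclusively for users who share one origin and one destination. We determine it in general networks with arbitrarily many origin-destination pairs. For the makespan, the price of anarchy is $\Theta(m)$ in networks with $m$ edges. For the total arrival time it is $\Theta(\min\{L,\sqrt{L\log R}\})$, where $L$ is the largest number of edges on a path and $R\geq L^{20}$ bounds the spread of the numbers in the instance. The second bound also holds for the makespan, up to a factor $O(\log R)$. Hence, for polynomially bounded data, both prices of anarchy grow like $\sqrt L$ up to logarithmic factors. The upper bounds hold even against schedules that may hold flow back, and the lower bounds hold for every equilibrium of the instances we construct.
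\end{abstract}

\section{Introduction}

During a rush hour, drivers with different origins and destinations meet at the same bottlenecks. Each of them picks the quickest route and ignores the delay that this causes for others. How much time is lost in this way, compared to centrally routed traffic, is a basic question about any traffic model.

The standard dynamic model is the deterministic fluid queuing model of Vickrey~\cite{vickrey}. Koch and Skutella~\cite{KS} described its equilibria, the Nash flows over time, for a single commodity. Cominetti et al.~\cite{CCL} proved existence, and uniqueness and long-term behavior were settled by Cominetti et al.~\cite{CCO} and Olver et al.~\cite{OSV}. On inefficiency, Koch and Skutella showed that the throughput of a Nash flow can be far from optimal. For the makespan, Bhaskar et al.~\cite{BFA} obtained a ratio of $\e/(\e-1)$ if capacities may be reduced, and Correa et al.~\cite{CCrO} showed that reducing the inflow is enough. The monotonicity conjecture that would remove this condition holds for certain topologies~\cite{CDW}, but a counterexample has been reported (see~\cite{GRV}). Oosterwijk et al.~\cite{OSS} let users minimize a cost subject to a deadline. In that bicriteria model they found tight constant bounds for parallel paths and unbounded ratios for series-parallel networks.

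All these bounds concern a single origin and a single destination. For several commodities, Nash flows over time exist~\cite{CCL,sering}, but we are not aware of any published upper bound on their price of anarchy. The known proofs rest on the fact that a particle is only delayed by particles that left the source before it. They compare the equilibrium with the optimum along the trajectory of the last particle. With several commodities a particle can be delayed by traffic that departs later, and the same traffic can delay it again and again. Bounds that depend on the network size are known in related models: for users who react only to current queues~\cite{GH}, and for packets under a specially designed priority rule~\cite{KM}. For packets in first-in-first-out queues, Schmand et al.~\cite{SSS} treat a single commodity on linear multigraphs.

In this paper we determine the price of anarchy ($PoA$) for any number of commodities in general networks. We use the two performance measures of Bhaskar et al.~\cite{BFA}: the \emph{makespan}, which is the time at which the last particle arrives, and the \emph{total arrival time} of all particles. The corresponding ratios are the makespan-$PoA$ and the arrival-$PoA$. Let $m$ be the number of edges and $L$ the largest number of edges on a path of a commodity. The \emph{spread} $R$, defined in Section~\ref{sec:PoA}, compares the capacities and inflow rates with the smallest demand. It is polynomially bounded if the numbers in the instance are.

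We prove three results.
\begin{enumerate}
\item[(i)] The makespan-$PoA$ is $O(m)$. This is tight, even if all paths have three edges.
\item[(ii)] The arrival-$PoA$ is $O(\min\{L,\sqrt{L\log(LR)}\})$. This is tight up to a constant factor for all $L$ and all $R\geq L^{20}$.
\item[(iii)] The makespan-$PoA$ exceeds the bound in (ii) by a factor of at most $O(\log R)$, and the lower bound in (ii) applies to it as well.
\end{enumerate}
So for polynomially bounded data the loss is of order $\sqrt L$ up to logarithmic factors, whereas a linear loss requires exponentially spread data. The lower bounds apply to every Nash flow of our instances, so they cannot be avoided by selecting a good equilibrium. We do not close the logarithmic gap in (iii), and our lower bounds say nothing about a single commodity.

The main step is a bound on peak queues. Record for every edge the longest queue it will ever have, and add these up. Since the peaks occur at different times, one particle could contribute to $L$ of them. We show that in a Nash flow the sum is at most $O(\sqrt{L\log(LR)})$ times the flow that still has to arrive. The proof multiplies the factors by which successive queues stretch a stream of particles and takes logarithms. For a single commodity this device appears in~\cite{BFA,CCrO}, and a logarithmic term also enters the potential of Graf et al.~\cite{GRV} for tolls. For first-in-first-out networks with fixed routes it is the entropy method of Bramson~\cite{bramson}. We localize this entropy in time under route choice and use its second-order term, which produces the square root. The matching lower bound is a network whose queues carry out a discrete heat equation.

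Section~\ref{sec:Model} defines the model. Section~\ref{sec:Nash} derives the structural properties of Nash flows, including the bound on peak queues, and Section~\ref{sec:PoA} proves the bounds on the price of anarchy.

\section{The model}\label{sec:Model}

We are given a directed graph $G=(V,E)$ with $m$ edges. Edge $e$ has a transit time $\tau_e\geq0$ and a capacity $\nu_e>0$. There is a finite set $K$ of commodities. Commodity $k$ has a source $s_k$ and a sink $t_k\neq s_k$, and it enters the network at rate $u_k>0$ during an interval $[a_k,b_k]$ with $0\leq a_k<b_k$. Different commodities may share terminals, so piecewise constant inflows are included. The demand of $k$ is $M_k=u_k(b_k-a_k)$, and we write
\[
M=\sum_{k\in K}M_k\;,\qquad \Mmin=\min_{k\in K}M_k\;,\qquad U=\sum_{e\in E}\nu_e+\sum_{k\in K}u_k\;.
\]
Let $\PP_k\neq\emptyset$ be the set of simple $s_k$,$t_k$-paths, where paths of different commodities are regarded as different. Let $L$ be the largest number of edges on any of these paths, and let $\tau(P)=\sum_{e\in P}\tau_e$.

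If flow enters edge $e$ at rate $f_e^+(\xi)$, its queue $z_e$ starts empty at time $0$ and satisfies
\[
z_e'(\xi)=\begin{cases}f_e^+(\xi)-\nu_e&\text{ if }z_e(\xi)>0\;,\\ \max\{f_e^+(\xi)-\nu_e,0\}&\text{ if }z_e(\xi)=0\;,\end{cases}
\]
for almost all $\xi$. Flow that enters at time $\xi$ waits for $q_e(\xi)=z_e(\xi)/\nu_e$ and leaves the edge at time $T_e(\xi)=\xi+q_e(\xi)+\tau_e$. Composing the functions $T_e$ along a path $P$ gives the time $\ell_v^P(\theta)$ at which flow that starts on $P$ at time $\theta$ reaches the vertex $v\in P$.

A \emph{flow over time} $f$ consists of integrable edge inflow rates $f_e^+\geq0$ and path inflow rates $f_P\geq0$. The sum $\sum_{P\in\PP_k}f_P$ equals $u_k$ on $[a_k,b_k]$ and $0$ elsewhere, and for every edge $e=(v,w)$ and all $\xi$,
\begin{equation}\label{eq:load}
\int_0^\xi f_e^+(\xi')\diff\xi'=\sum_{P\ni e}\int_{\{\theta\,:\,\ell_v^P(\theta)\leq\xi\}}f_P(\theta)\diff\theta\;.
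\end{equation}
We call a pair $(P,\theta)$ a \emph{particle} and measure the mass of a set of particles by $f_P(\theta)\diff\theta$.

The queue dynamics imply that, for almost all $\xi$,
\begin{equation}\label{eq:rate}
f_e^+(\xi)\leq\nu_eT_e'(\xi)\;,\qquad\text{with equality whenever }T_e'(\xi)\neq1\;.
\end{equation}
Thus $T_e$ is non-decreasing and flow leaves $e$ at rate at most $\nu_e$. It follows that $f_e^+\leq U$, so all functions $T_e$ and $\ell_v^P$ are Lipschitz continuous.

Let $\ell_{k,v}(\theta)$ be the earliest time at which $v$ can be reached when leaving $s_k$ at time $\theta$, and let $\ell_k=\ell_{k,t_k}$. These functions are non-decreasing and Lipschitz continuous. Because $T_e$ is non-decreasing and $T_e(\xi)\geq\xi$, a walk is never quicker than the quickest simple path.

\begin{definition}
A flow over time is a \emph{Nash flow (over time)} if $\ell^P_{t_k}(\theta)=\ell_k(\theta)$ for all $k\in K$ and almost all particles $(P,\theta)$ with $P\in\PP_k$.
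\end{definition}

For a flow $f$, let $N(x)$ be the mass of the particles that reach their sink after time $x$. The \emph{makespan} and the \emph{total arrival time} of $f$ are
\[
D=\inf\{x:N(x)=0\}\qquad\text{and}\qquad W=\int_0^\infty N(x)\diff x\;.
\]
In a Nash flow, $D=\max_k\ell_k(b_k)$.

\section{Structure of Nash flows}\label{sec:Nash}

Throughout this section $f$ is a Nash flow. We first show that the arrival times of particles at intermediate vertices depend only on the commodity and the departure time. Let $h_{k,e}(\theta)=\sum_{P\in\PP_k:\,e\in P}f_P(\theta)$.

\begin{lemma}\label{lem:labels}
For all $k\in K$, almost all particles $(P,\theta)$ with $P\in\PP_k$, and all edges $e=(v,w)\in P$, the following hold.
\begin{enumerate}
\item[(a)] $\ell^P_v(\theta)=\ell_{k,v}(\theta)$ and $\ell^P_w(\theta)=\ell_{k,w}(\theta)$.
\item[(b)] $\ell'_{k,w}(\theta)=T_e'(\ell_{k,v}(\theta))\cdot\ell'_{k,v}(\theta)$, and all three derivatives are positive.
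\item[(c)] $h_{k,e}(\theta)\leq\nu_e\,\ell'_{k,w}(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $P$ and a vertex $v\in P$, and let $S$ be the composition of the exit time functions on the part of $P$ after $v$. For almost every particle $(P,\theta)$,
\[
\ell_k(\theta)\leq S(\ell_{k,v}(\theta))\leq S(\ell_v^P(\theta))=\ell_k(\theta)\;.
\]
If $\ell_{k,v}(\theta)<\ell^P_v(\theta)$, the arrival time of the particle is therefore a value that $S$ takes on a whole interval. There are only countably many such values, and flow reaches the sink at a bounded rate. So these particles have mass zero.

(b) By \eqref{eq:rate}, no flow enters $e$ during the set of times at which $T_e'$ is undefined or zero. Hence, for almost every particle, $T_e'(\ell_{k,v}(\theta))$ exists and is positive, and the functions $\ell_{k,v}$ and $\ell_{k,w}$ are differentiable at $\theta$. The function $T_e\circ\ell_{k,v}-\ell_{k,w}$ is non-negative and vanishes at $\theta$ by (a), so its derivative vanishes there. Positivity follows along $P$ from $\ell'_{k,s_k}=1$.

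(c) By (a), the particles of commodity $k$ that depart during $[\theta,\theta']$ and use $e$ leave this edge during $[\ell_{k,w}(\theta),\ell_{k,w}(\theta')]$. Their mass is thus at most $\nu_e(\ell_{k,w}(\theta')-\ell_{k,w}(\theta))$. Now differentiate.
\end{proof}

\subsection{Peak queues}

For a time $x\geq0$ define
\[
\hat z_e(x)=\max_{\xi\geq x}z_e(\xi)\qquad\text{and}\qquad Z(x)=\sum_{e\in E}\hat z_e(x)\;.
\]
A particle that waits in a queue at a time $\xi\geq x$ arrives after time $x$. It is in at most one queue at any moment and in at most $L$ queues altogether. Therefore
\begin{equation}\label{eq:trivial}
\sum_{e\in E}z_e(x)\leq N(x)\qquad\text{and}\qquad Z(x)\leq L\cdot N(x)\;.
\end{equation}
To improve the second bound, we measure how much the queues still move after time $x$. Let $\psi(y)=y\ln y-y+1\geq0$, with $\psi(0)=1$, and let
\[
\mathcal E_e(x)=\nu_e\int_x^\infty\psi(T_e'(\xi))\diff\xi\;.
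\]
The integrand vanishes exactly when the queue is constant. The next lemma bounds the sum over all edges, with no dependence on the length of the paths.

\begin{lemma}\label{lem:entropy}
If $N(x)>0$, then
\[
\sum_{e\in E}\mathcal E_e(x)\leq N(x)\left(1+\ln\frac{|K|\,UD}{N(x)}\right).
\]
\end{lemma}
\begin{proof}
All queues are empty after time $D$, so $\nu_e\int_x^\infty(T_e'-1)\diff\xi=-z_e(x)$. By \eqref{eq:rate} we have $\nu_eT_e'\ln T_e'=f_e^+\ln T_e'$ almost everywhere, where $0\ln0=0$. This function is bounded. Hence
\[
\mathcal E_e(x)=z_e(x)+\int_x^\infty f_e^+(\xi)\ln T_e'(\xi)\diff\xi\;.
\]
The terms $z_e(x)$ add up to at most $N(x)$ by \eqref{eq:trivial}. By \eqref{eq:load}, the sum of the integrals equals the integral, over all particles, of the sum of $\ln T_e'$ over the edges that the particle enters after time $x$. Here $T_e'$ is evaluated at the time of entry.

Only particles with $\theta\in I_k=\{\theta\in[a_k,b_k]:\ell_k(\theta)>x\}$ contribute. The set $I_k$ is an interval, and the numbers $N_k=u_k|I_k|$ add up to $N(x)$. For such a particle let $w$ be the first vertex on its path with $\ell_{k,w}(\theta)>x$. The edges entered after time $x$ are those that follow $w$. By Lemma~\ref{lem:labels}(b), their sum telescopes to
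\begin{equation}\label{eq:two}
\ln\frac{\ell_k'(\theta)}{u_k}+\ln\frac{u_k}{\ell'_{k,w}(\theta)}\;.
\end{equation}

The first term does not depend on the path. Since $\int_{I_k}\ell_k'\diff\theta\leq D$, Jensen's inequality bounds its integral over the particles of commodity $k$ by $N_k\ln(D/N_k)$.

For the second term, fix $k$ and $\theta\in I_k$. If $\theta>x$, then $w=s_k$ and the term equals $\ln u_k\leq\ln U$. Otherwise, every path used at time $\theta$ contains exactly one edge of
\[
C=\{(v,w)\in E:\ell_{k,v}(\theta)\leq x<\ell_{k,w}(\theta)\}\;,
\]
so $\sum_{e\in C}h_{k,e}(\theta)=u_k$. By Lemma~\ref{lem:labels}(c) and Jensen's inequality, the average of the second term over these paths is at most
\[
\sum_{e\in C:\,h_{k,e}(\theta)>0}\frac{h_{k,e}(\theta)}{u_k}\ln\frac{u_k\nu_e}{h_{k,e}(\theta)}\leq\ln\sum_{e\in C}\nu_e\leq\ln U\;.
\]

In total, the integral of \eqref{eq:two} is at most $\sum_{k:N_k>0}N_k\ln(UD/N_k)$. By concavity this is at most $N(x)\ln(|K|\,UD/N(x))$.
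\end{proof}

\begin{theorem}\label{thm:peak}
In a Nash flow, for every $x$ with $N(x)>0$,
\[
Z(x)\leq N(x)\left(1+\sqrt{2L\left(1+\ln\frac{|K|\,UD}{N(x)}\right)}\,\right).
\]
\end{theorem}
\begin{proof}
Let $A_e=\{\xi>x:T_e'(\xi)>1\}$ be the set of times at which the queue of $e$ grows, and let $X_e$ be the mass that enters $e$ after time $x$. By \eqref{eq:rate} we have $\nu_e\int_{A_e}T_e'\diff\xi\leq X_e$. For $y\geq1$ we have $\psi(y)\geq(y-1)^2/(2y)$, because $\psi(1)=\psi'(1)=0$ and $\psi''\geq1/y$ on $[1,y]$. The Cauchy--Schwarz inequality gives
\begin{align*}
\hat z_e(x)-z_e(x)&\leq\nu_e\int_{A_e}(T_e'-1)\diff\xi\\
&\leq\left(\nu_e\int_{A_e}T_e'\diff\xi\right)^{1/2}\left(\nu_e\int_{A_e}\frac{(T_e'-1)^2}{T_e'}\diff\xi\right)^{1/2}\leq\sqrt{2X_e\,\mathcal E_e(x)}\;.
\end{align*}
Every particle uses at most $L$ edges, so $\sum_eX_e\leq L\cdot N(x)$. Summing over the edges and applying Cauchy--Schwarz again yields
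\[
Z(x)\leq N(x)+\sqrt{2L\,N(x)\sum\nolimits_e\mathcal E_e(x)}\;,
\]
and Lemma~\ref{lem:entropy} completes the proof.
\end{proof}

\section{Price of Anarchy}\label{sec:PoA}

Let $D^*$ and $W^*$ be the smallest makespan and the smallest total arrival time of a flow over time. The \emph{makespan-$PoA$} and the \emph{arrival-$PoA$} of an instance are the suprema of $D/D^*$ and $W/W^*$ over its Nash flows. We argue with an optimal flow $f^*$ for the measure at hand. If the optimum is not attained, take near-optimal flows and pass to the limit.

We do not consider the throughput for a fixed deadline, because its ratio is unbounded on a fixed graph with three edges. Let two commodities with rates $u$ and $1$ on $[0,1]$ start at the tail of an edge with capacity $1$ and transit time $0$. The second commodity ends at the head of this edge. The first continues on an edge with capacity $1$ and transit time $2$, or takes a direct edge with transit time $u+3$. Selfishly, all flow takes the common edge and $1/(u+1)$ units arrive by time $1$, while $1$ unit is possible.

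Our upper bounds use only two properties of $f^*$.
\begin{enumerate}
\item[(O1)] A particle $(P,\theta)$ of $f^*$ does not arrive before time $\theta+\tau(P)$.
\item[(O2)] The particles of $f^*$ that use edge $e$ and arrive by time $x$ have mass at most $\nu_ex$.
\end{enumerate}
They therefore also hold against any schedule that respects the capacities, even if it lets flow wait or reorders queues. This includes the continuous counterparts of the schedules of Leighton et al.~\cite{LMR}.

In the proofs below, $f$ is a Nash flow, and all symbols without a star refer to $f$. Since $\ell_k$ is non-decreasing, for $P\in\PP_k$ and $\theta\leq x$ we have
\begin{equation}\label{eq:dev}
\ell_k(\theta)\leq\ell^P_{t_k}(x)\leq x+\tau(P)+\sum_{e\in P}\frac{\hat z_e(x)}{\nu_e}\;.
\end{equation}
We also need the total demand of the commodities that are not finished at time $x$,
\[
\bar N(x)=\sum_{k:\,\ell_k(b_k)>x}M_k\;.
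\]
Note that $\bar N(x)\geq N(x)$, that $\bar N(x)$ is either $0$ or at least $\Mmin$, and that $b_k\leq D^*$ for all $k$.

\subsection{General instances}

Without any assumption on the numbers, the makespan-$PoA$ is governed by the number of edges.

\begin{theorem}\label{thm:m}
The makespan-price of anarchy is at most $109\,m$. This bound is tight up to a constant factor, even for $L=3$.
\end{theorem}
\begin{proof}
We divide time into rounds, starting at $x_0=D^*$. Given $x_j$, let $n_j=\bar N(x_j)$, and stop if $n_j=0$. Otherwise let $r_{e,j}=\nu_eD^*/n_j$. Call $e$ \emph{narrow} in round $j$ if $r_{e,j}<1$, and \emph{wide} otherwise. Define
\[
S_j=\sum_{e\in E}\min\{r_{e,j},1/r_{e,j}\}\;,\qquad\sigma_j=(1+24S_j)D^*\;,\qquad x_{j+1}=x_j+D^*+\sigma_j\;.
\]

\begin{claim}\label{cl:round}
We have $n_{j+1}\leq\sum_{e\text{ narrow in round }j}\nu_eD^*$ and $n_{j+1}\leq n_j/2$.
\end{claim}
\begin{proof}
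Let $\hat q_e$ be the minimum of $\sigma_j$ and $\max\{q_e(\xi):x_j\leq\xi\leq x_{j+1}\}$. Consider a commodity $k$ with $\ell_k(b_k)>x_{j+1}$ and a path $P$ that it uses in $f^*$. Then $\tau(P)\leq D^*$ by (O1). Under $f$, a traveler who starts on $P$ at time $x_j\geq b_k$ arrives after $x_{j+1}$, and so waits more than $\sigma_j$ in total. Every edge up to and including the one on which the accumulated waiting time reaches $\sigma_j$ is entered during $[x_j,x_{j+1}]$. Hence
\begin{equation}\label{eq:blocked}
\sum_{e\in P}\hat q_e\geq\sigma_j\;.
\end{equation}

By \eqref{eq:trivial}, $\hat q_e\leq n_j/\nu_e=D^*/r_{e,j}$. So the wide edges contribute at most $S_jD^*<\sigma_j$ to \eqref{eq:blocked}, and $P$ contains a narrow edge. The first inequality now follows from (O2).

For the second, let $y_e$ be the mass that the commodities counted in $n_{j+1}$ send over $e$ in $f^*$. Then $y_e\leq\min\{n_j,\nu_eD^*\}$, which gives $\sum_ey_e^2/\nu_e\leq n_jD^*S_j$. A waiting time decreases at rate at most $1$, so by \eqref{eq:trivial},
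\[
\sum_{e\in E}\frac{\nu_e\hat q_e^2}{2}\leq\int_{x_j}^{x_{j+1}+\sigma_j}\sum_{e\in E}z_e(\xi)\diff\xi\leq n_j(D^*+2\sigma_j)\leq3n_j\sigma_j\;.
\]
Integrating \eqref{eq:blocked} over the particles of these commodities in $f^*$ and using Cauchy--Schwarz, we obtain
\[
\sigma_jn_{j+1}\leq\sum_{e\in E}y_e\hat q_e\leq n_j\sqrt{6S_jD^*\sigma_j}\leq\frac{\sigma_jn_j}{2}\;.\qedhere
\]
\end{proof}

By Claim~\ref{cl:round}, $r_{e,j}$ at least doubles in every round. So every edge contributes at most $4$ to $\sum_jS_j$, and $\sum_jS_j\leq4m$. If $n_{j+1}>0$, the claim also shows that the numbers $r_{e,j+1}$ of the edges that were narrow in round $j$ add up to at least $1$. Then either one of these edges becomes wide, which happens at most $m$ times, or $S_{j+1}\geq1$, which happens at most $4m$ times. There are thus at most $1+5m$ rounds, and
\[
D\leq\bigl(1+2(1+5m)+24\cdot4m\bigr)D^*\leq109\,m\,D^*\;.
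\]
Example~\ref{ex:m} shows that the bound is tight.
\end{proof}

If every commodity had only one path, no queue could delay a particle by more than $D^*$, and the ratio would be at most $L+1$. The loss in the next example is therefore caused by route choice. Similar cascades are known from selfish load balancing~\cite{AART}.

\begin{example}\label{ex:m}
Let $n\geq2$ and let all transit times be $0$. Take disjoint edges $e_0,\ldots,e_n$ with capacities $\nu_j=n^{-j}$. Commodity $j\in\{0,\ldots,n-1\}$ has demand $2\nu_j$ and enters during $[j/n,(j+1)/n]$. It has its own source, which is joined to the tails of $e_j$ and $e_{j+1}$, and its own sink, to which their heads are joined. The joining edges have capacity $2n$ and never have a queue. Thus $m=5n+1$ and $L=3$. Sending commodity $j$ over $e_j$ shows that $D^*\leq3$. A Nash flow is obtained by always taking the edge with the shorter waiting time and splitting in proportion to the capacities in case of a tie.

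In any Nash flow let $X_j=\ell_j(b_j)$ and $X_{-1}=0$. Flow of commodity $j$ that uses $e_j$ does not leave it before time $X_{j-1}$, as otherwise the last particle of commodity $j-1$ could arrive earlier. Hence
\[
2\nu_j\leq\nu_j\max\{X_j-X_{j-1},0\}+\nu_{j+1}X_j\;.
\]
If $X_j\leq n$, this gives $X_j\geq X_{j-1}+1$. So $D\geq n$, and $D/D^*\geq(m-1)/15$.
\end{example}

\subsection{Instances of bounded spread}

The demands in Example~\ref{ex:m} differ by exponential factors. We now show that much better bounds hold when the numbers in the instance are moderate.

\begin{definition}
The \emph{spread} of an instance is $R=UD^*/\Mmin$.
\end{definition}

The spread does not depend on the units of time and flow. If all data are integers of size at most $A$, it is bounded by a polynomial in $A$, $m$ and $|K|$. Since $M\leq D^*\sum_ku_k$ and $M\leq D^*\sum_e\nu_e$, we have $|K|\leq M/\Mmin\leq R$ and $R\geq2$. Define
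\[
\gamma=\min\left\{L,\;1+\sqrt{2L\ln(50L^2R^5)}\right\}=O\left(\min\left\{L,\sqrt{L\log(LR)}\right\}\right).
\]

\begin{corollary}\label{cor:gamma}
For every Nash flow there is a number $n_0\leq\min\{\Mmin,W/D\}$ such that $Z(x)\leq\gamma\max\{N(x),n_0\}$ for all $x\geq0$.
\end{corollary}
\begin{proof}
Let $n_0=\Mmin^2/(2UD)$. Flow arrives at the sinks at total rate at most $U$, so $M\leq UD$ and $W\geq M^2/(2U)$. Hence $n_0\leq\min\{\Mmin,W/D\}$.

Next we bound $D$ crudely. Apply \eqref{eq:dev} with $\theta=b_k$ and $x=D^*$, and integrate over the particles of commodity $k$ in a flow of makespan $D^*$. With (O1), (O2) and \eqref{eq:trivial} this gives
\[
M_k\bigl(\ell_k(b_k)-2D^*\bigr)\leq D^*Z(D^*)\leq D^*LM\;.
\]
So $D\leq(2+LR)D^*\leq3LR\,D^*$, and
\[
\frac{|K|\,UD}{n_0}=2|K|\left(\frac{UD}{\Mmin}\right)^2\leq18L^2R^5\;.
\]
The right-hand side of Theorem~\ref{thm:peak} is an increasing function of $N(x)$ on $(0,|K|\,UD]$, so we may replace $N(x)$ by $\max\{N(x),n_0\}$ in it. The logarithm is then at most $\ln(18L^2R^5)$. As $18\,\e\leq50$, the statement follows from this and \eqref{eq:trivial}.
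\end{proof}

\subsubsection{Arrival-price of anarchy.}

\begin{theorem}\label{thm:arrival}
The arrival-price of anarchy is at most $72\gamma$. This bound is tight up to a constant factor: for all $L\geq260$ and $R\geq L^{20}$ there is an acyclic instance with paths of at most $L$ edges and spread at most $R$ whose unique Nash flow has
\[
\frac{W}{W^*}=\Omega\left(\min\left\{L,\sqrt{L\log R}\right\}\right).
\]
\end{theorem}
\begin{proof}
Let $c=12\gamma$, and let $N^*(x)$ be the mass that arrives after time $x$ in $f^*$. Fix $x>0$. Call a particle $(P,\theta)$ of $f^*$, with $P\in\PP_k$, \emph{late} if $\ell_k(\theta)>3x$. The flows $f$ and $f^*$ have the same departures, so the late particles have mass $N(3x)$.

Consider the late particles that arrive by time $x/c$ in $f^*$. They satisfy $\theta+\tau(P)\leq x$ by (O1), so \eqref{eq:dev} gives $\sum_{e\in P}\hat z_e(x)/\nu_e>x$. Integrate this inequality over these particles. By (O2), those among them that use $e$ have mass at most $\nu_ex/c$. Hence their total mass is at most $Z(x)/c$, and
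\[
N(3x)\leq N^*(x/c)+\frac{Z(x)}{c}\;.
\]
Integrating over $x\in[0,D]$ and using Corollary~\ref{cor:gamma}, we get
\[
\frac W3\leq c\,W^*+\frac\gamma c\,(W+n_0D)\leq c\,W^*+\frac W6\;.
\]
Thus $W\leq72\gamma W^*$.

For the lower bound we use Example~\ref{ex:heat} below. Let $J=\lfloor\min\{\frac1{40}\log_2R,\frac L{260}\}\rfloor\geq1$, and let $B\geq2$ be the largest even integer with $65JB^2\leq L$. The instance of the example has paths of at most $L$ edges and spread at most $(2^JB)^{20}\leq R^{1/2}L^{10}\leq R$. Its ratio is at least $JB/64$, and $B\geq\frac12\sqrt{L/(65J)}$. So the ratio is $\Omega(\sqrt{JL})$, as claimed.
\end{proof}

\begin{example}\label{ex:heat}
Let $J\geq1$ and let $B\geq2$ be even. We construct an acyclic instance with paths of at most $65JB^2$ edges and spread at most $(2^JB)^{20}$. It has a unique Nash flow, in which both $W/W^*$ and $D/D^*$ are at least $JB/64$. We first describe a system with prescribed routes and then embed it in a graph that enforces these routes.

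\paragraph{The prescribed routes.}
There are $\kappa=2^{J-1}B$ \emph{types} $w=0,\ldots,\kappa-1$. Type $w$ has mass $1$ and enters at rate $\kappa$ during $[w/\kappa,(w+1)/\kappa]$. Every type passes through $H=32JB^2$ layers and uses one edge in each. All these edges have transit time $0$.

The layers form $J$ \emph{phases} of $32B^2$ layers each. In phase $i$, we cut the sequence of types into \emph{blocks} of $\mu=2^{J-i}$ consecutive types, and the sequence of blocks into \emph{trains} of $B$ consecutive blocks. Each block of phase $i+1$ is thus half of a block of phase $i$, and each train of phase $i+1$ is half of a train of phase $i$. Within a phase, different trains use different edges. We maintain the following invariant for every train before and after every layer.
\begin{quote}
The blocks $1,\ldots,B$ of the train pass one directly after the other, each at a constant rate and with its types in order. Their durations satisfy $d_1\leq d_2\leq\ldots\leq d_B\leq1$. At the start of a phase, $d_B\leq1/2$.
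\end{quote}
The invariant holds initially with $d_g=1/B$. It carries over from the end of one phase to the start of the next, because halving the blocks halves their durations. The edges of a layer are defined in terms of the current durations.
\begin{itemize}
\item In the odd layers of a phase, the blocks are paired as $(1,2),(3,4),\ldots,(B-1,B)$.
\item In the even layers, they are paired as $(2,3),(4,5),\ldots,(B-2,B-1)$. Block $1$ has its own edge of capacity $\mu/d_1$, and block $B$ has its own edge of capacity $\mu$.
\item A pair $(g,g+1)$ shares an edge of capacity $2\mu/(d_g+d_{g+1})$.
\end{itemize}
On a shared edge, the inflow is at least the capacity while block $g$ enters and at most the capacity while block $g+1$ enters. The queue is empty again when the last particle of block $g+1$ enters. So the pair leaves at a constant rate during the same interval in which it entered, and both durations are replaced by their average. In an even layer, block $1$ is unaffected and $d_B$ becomes $1$. These operations preserve the invariant and the starting time of the train. They never increase the largest rate, so all rates and capacities are at most $\kappa$. Also, the capacity of every edge is at least half the number of types that use it.

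\begin{claim}\label{cl:heat}
At the end of a phase, all durations are at least $3/4$.
\end{claim}
\begin{proof}
Let $\delta_g=1-d_g$ and $Q=\sum_g\delta_g^2\leq B$. No layer increases $\delta_1$ or $Q$. Directly before an even layer we have $\delta_1=\delta_2$, $\delta_3=\delta_4$, and so on. Hence
\[
\delta_1=(\delta_2-\delta_3)+(\delta_4-\delta_5)+\ldots+(\delta_{B-2}-\delta_{B-1})+\delta_B\;,
\]
which is a sum of $B/2$ terms. The even layer decreases $Q$ by at least half the sum of the squares of these terms, which is at least $\delta_1^2/B$. If $\delta_1>1/4$ held at the end of the phase, the $16B^2$ even layers would decrease $Q$ by more than $B$. This is impossible, so $d_g\geq d_1\geq3/4$.
\end{proof}

During a phase, every duration therefore grows by at least $1/4$. The train does not change its starting time, so every particle of block $g$ is delayed by at least $(g-1)/4$. The average delay per phase is at least $(B-1)/8\geq B/16$, and the average arrival time after all phases is at least $JB/16$.

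\paragraph{The graph.}
We enforce the routes with vectors in convex position, an idea that Hesse~\cite{hesse} used to construct graphs with many unique paths. Let $\omega=H\kappa^2$, let $\Gamma=(\mathbb Z/\omega\mathbb Z)^2$, and let $\mathbf v_w=(w,w^2)$. Write $e_w^h$ for the edge of type $w$ in layer $h$.
\begin{itemize}
\item For every edge $e$ above and every $p\in\Gamma$ there is a copy $(e,p)$ with its own two endpoints.
\item For all $w$, $p$ and $h<H$, a \emph{connector of type $w$} leads from the head of $(e_w^h,p)$ to the tail of $(e_w^{h+1},p+\mathbf v_w)$.
\item For all $w$ and $p$ there is a commodity $(w,p)$ with the inflow of type $w$ and with its own source and sink. Two parallel edges lead from the source to the tail of $(e_w^1,p)$: a \emph{direct} edge, and a \emph{metering} edge with capacity $1/2$ and transit time $1$. One edge leads from the head of $(e_w^H,p+(H-1)\mathbf v_w)$ to the sink.
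\end{itemize}
Connectors, direct edges and sink edges have capacity $\kappa$ and transit time $0$.

\begin{claim}\label{cl:unique}
Every path of commodity $(w,p)$ uses only connectors of type $w$.
\end{claim}
\begin{proof}
Let $w_1,\ldots,w_{H-1}$ be the types of the connectors on the path. Then $\sum_h\mathbf v_{w_h}=(H-1)\mathbf v_w$ in $\Gamma$. All coordinates on both sides are integers in $[0,\omega)$, so the equation holds in $\mathbb Z^2$. It implies
\[
\sum_h(w_h-w)^2=\sum_hw_h^2-2w\sum_hw_h+(H-1)w^2=0\;.\qedhere
\]
\end{proof}

The only choice of a commodity is therefore between its direct edge and its metering edge. The direct edge never has a queue and is strictly quicker. Sending all flow over the direct edges is a Nash flow, and by Lemma~\ref{lem:labels}(a) it is the only one. Every copy $(e,p)$ is used by exactly one commodity of each type that uses $e$. By induction over the layers, every copy behaves like $e$ in the prescribed system and no connector has a queue. Hence $W\geq M\cdot JB/16$ and $D\geq JB/16$.

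If all flow takes the metering edges instead, every commodity continues at rate $1/2$. No further queue forms, and all flow arrives by time $4$. So $D^*\leq4$ and $W^*\leq4M$, and both ratios are at least $JB/64$.

Finally, all paths have $2H+1\leq65JB^2$ edges. There are $\kappa\omega^2$ commodities of demand $1$, each of which can use $2H+2$ edges, and every edge belongs to some commodity. All rates and capacities are at most $\kappa$. Hence the spread is at most $4\kappa^2\omega^2(2H+3)\leq12\kappa^6H^3\leq(2^JB)^{20}$.
\end{example}

For $J=1$, Example~\ref{ex:heat} has size and spread polynomial in $L$ and a ratio of $\Omega(\sqrt L)$. For $B=2$ its ratio is $\Omega(L)$, so with unrestricted spread the arrival-$PoA$ is $\Theta(L)$.

\subsubsection{Makespan-price of anarchy.}

The makespan can be determined by a commodity with very little demand. The next theorem shows that this costs only a logarithmic factor.

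\begin{theorem}\label{thm:makespan}
The makespan-price of anarchy is at most
\[
1+(1+2\gamma)\left(1+\log_2\frac{M}{\Mmin}\right)=O\left(\min\left\{L,\sqrt{L\log(LR)}\right\}\cdot\log R\right).
\]
The lower bound of Theorem~\ref{thm:arrival} also holds for $D/D^*$.
\end{theorem}
\begin{proof}
Let $x\geq D^*$ with $\bar N(x)>0$. Then $\bar N(x)\geq\max\{N(x),n_0\}$, so $Z(x)\leq\gamma\bar N(x)$ by Corollary~\ref{cor:gamma}. Let $x'=x+(1+2\gamma)D^*$, and consider a commodity $k$ with $\ell_k(b_k)>x'$. By \eqref{eq:dev} and (O1), every path $P$ that $k$ uses in $f^*$ satisfies $\sum_{e\in P}\hat z_e(x)/\nu_e>2\gamma D^*$. Integrating over the particles of all these commodities in $f^*$ and using (O2) gives
\[
2\gamma D^*\,\bar N(x')\leq D^*Z(x)\leq\gamma D^*\,\bar N(x)\;.
\]
So from time $D^*$ on, $\bar N$ is at least halved in every period of length $(1+2\gamma)D^*$. It starts at a value of at most $M$ and vanishes as soon as it drops below $\Mmin$. This proves the upper bound. The lower bound follows from Example~\ref{ex:heat}, with $J$ and $B$ chosen as in the proof of Theorem~\ref{thm:arrival}.
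\end{proof}

Example~\ref{ex:m} has $L=3$ and a ratio of $\Omega(\log R/\log\log R)$, so the extra logarithmic factor in Theorem~\ref{thm:makespan} cannot simply be dropped. Its exact order remains open. We also do not know whether $\log R$ in Theorem~\ref{thm:arrival} can be replaced by the logarithm of the number of edges and commodities.

\end{document}
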